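# Configurations and coverings of translation domains of a Brouwer homeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Roux proved that the least number of translation domains connecting two points of the plane is one more than the number of minimal Reeb components between them. We extend this from two points to any finite family of compact sets, and from chains of domains to any finite pattern of prescribed intersections. The only obstructions are the numbers of Reeb components between pairs of points. We also prove a min–max formula for the number of translation domains needed to cover a compact set, show that compactness is necessary, and answer a question of Le Roux.

## 1. Introduction

Let $h$ be a *Brouwer homeomorphism*, that is, an orientation preserving homeomorphism of $\mathbb R^2$ without fixed points. A *translation domain* is an invariant open set on which $h$ is conjugate to a translation of the plane. These domains cover the plane [Br]. For $x\ne y$, the *translation distance* $d(x,y)$ is the least number of translation domains whose union is connected and contains $x$ and $y$.

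A pair $(a,b)$ is *singular*, written $a\rightsquigarrow b$, if $h^{n_i}(a_i)\to b$ for some $a_i\to a$ and $n_i\to+\infty$. A *Reeb component* for $(x,y)$ is a pair $(F,G)$ of closed connected sets, its *edges*, such that:

- $F\times G$ or $G\times F$ consists of singular pairs;
- $F$ contains $x$ or separates $x$ from $G\cup\{y\}$;
- $G$ contains $y$ or separates $y$ from $F\cup\{x\}$.

Let $\rho(x,y)$ be the number of Reeb components for $(x,y)$ that are minimal for inclusion, with $\rho(x,x)=0$.

### Known results

Building on Homma–Terasaka [HT] and Andrea [An], Le Roux proved the following structure theorem.

**Theorem (Le Roux [LR1]).** *If $x\ne y$, then $\rho(x,y)=d(x,y)-1$.*

For sets of more than two points there is a criterion in the connected case: a continuum lies in a translation domain if and only if it is disjoint from one of its iterates [LR1, Lemme 2.4].

Other work goes in different directions. Leśniak [Le] studies the maximal parallelizable regions of flows. Le Calvez [LC] foliates the plane by Brouwer lines. Homotopy Brouwer theory (Handel [Ha], Le Roux [LR2], Bavard [Ba], Schuback [Sc]) describes $h$ up to isotopy relative to finitely many orbits. These results do not determine which sets lie in translation domains of a general $h$. To my knowledge, Le Roux's theorem has remained the best result on that problem, and no analogue was known for three points.

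### New results

**Theorem A.** *Let $\mathcal G$ be a finite connected graph with path metric $\delta$. For each vertex $v$, let $K_v\subset\mathbb R^2$ be compact, possibly empty. The following are equivalent.*

1. *There are translation domains $O_v\supset K_v$ with $O_v\cap O_w\neq\emptyset$ for every edge $vw$.*
2. *For all vertices $v,w$, equal or not, and all $x\in K_v$, $y\in K_w$, we have $\rho(x,y)\le\delta(v,w)$.*

*When these hold, one can also require $\bigcap_{v\in\sigma}O_v\ne\emptyset$ for every complete subgraph $\sigma$.*

Le Roux's formula is the case where $\mathcal G$ is a path with one point prescribed at each end. Other cases give the following.

**Corollary.**

(a) *A compact set $K$, connected or not, lies in one translation domain if and only if $\rho$ vanishes on $K\times K$.*

(b) *Let $K$ be finite and nonempty. The least number of translation domains whose union is connected and contains $K$ is the least number of vertices of a tree $T$ admitting a map $\pi:K\to V(T)$ with $\delta(\pi x,\pi y)\ge\rho(x,y)$ for all $x,y\in K$.*

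(c) *For $K=\{x,y,z\}$ this number is*
$$1+\left\lceil \tfrac12\big(\rho(x,y)+\rho(y,z)+\rho(z,x)\big)\right\rceil .$$

**Theorem B.** *The least number of translation domains covering a compact set $K$ equals the largest number of points of $K$ any two of which have a Reeb component between them.*

**Proposition C.**

(a) *Theorems A and B fail for closed sets. For some $h$ there is a closed discrete set on which $\rho$ vanishes and which lies in no translation domain.*

(b) *An edge of a minimal Reeb component can have $d$-diameter $3$.*

Part (b) answers the last question of [LR1].

For flows, Theorems A and B reflect the tree-like structure of the leaf space. For general $h$ there is no leaf space, and the edges of Reeb components for different pairs can cross [LR1, Appendix B]. We instead prove that translation domains can be merged (§3) and that the directions of Reeb components obey a few order rules (§4). These give a Helly theorem for $d$ (§5) and a continuous colouring argument (§6). Le Roux's theorem is one of the inputs.

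## 2. Notation and quoted results

Write $x\sim y$, and call $x,y$ *adjacent*, if $d(x,y)\le1$. This relation is open in $\mathbb R^2\times\mathbb R^2$. For integers $r\geq 1$, the ball $B_r(x)=\{y:d(x,y)\le r\}$ is open, connected and invariant. Put
$$N(x)=B_1(x),\qquad P(K)=\bigcap_{x\in K}N(x).$$
Then $\overline{N(x)}\subset B_2(x)$, and $P(K)$ is open and invariant when $K$ is compact. Diameters refer to $d$, and topological terms refer to the usual topology.

A set is *tame* if it lies in a translation domain. It is a *clique* if its points are pairwise adjacent, and *independent* if no two distinct points of it are adjacent. A *free disk* is a closed topological disk $D$ with $h(D)\cap D=\emptyset$. It is *around* $z$ if $z\in\operatorname{int}D$. A set *cuts $x$ from $y$* if it meets every connected set containing both.

The relation $\rightsquigarrow$ is closed, and is unchanged when either point is replaced by an iterate. The definitions also give:

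**(S)** If $a\rightsquigarrow b$ or $b\rightsquigarrow a$, then $a\not\sim b$, and $b$ lies in the closure of every invariant neighbourhood of $a$.

Besides Le Roux's formula, we use the following published results.

**(Q1)** [LR1, Lemme 2.4] A continuum disjoint from one of its iterates is tame.

**(Q2)** (Franks [Fr]) There are no pairwise disjoint free disks $D_i$, $i\in\mathbb Z/k$, $k\ge2$, such that for each $i$ some positive iterate of $\operatorname{int}D_i$ meets $\operatorname{int}D_{i+1}$.

**(Q3)** (Non-accessibility; [LR1, 5.2–5.5], after [HT, An]) For a free disk $D$, let $L(D)$ be the closed set of points all of whose neighbourhoods meet $h^n(D)$ for infinitely many $n\in\mathbb Z$. It is disjoint from $D$, and the component $U(D)$ of $\mathbb R^2\setminus L(D)$ containing $D$ is invariant. Every arc from $U(D)$ to $L(D)$ meets an iterate of $D$. Hence a path starting in $U(D)$ meets an iterate of $D$ before it can leave $U(D)$.

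**(Q4)** [LR1, Lemme 4.6 and §4.4] For $x\not\sim y$, let $F_{xy}=\{x\}$ if $x\in\partial N(y)$. Otherwise let $F_{xy}$ be the frontier of the component of $\mathbb R^2\setminus\overline{N(y)}$ containing $x$. Then $F_{xy}$ is connected, lies in $\partial N(y)$, and cuts $x$ from $y$. If $d(x,y)=2$, then $(F_{xy},F_{yx})$ is the unique minimal Reeb component for $(x,y)$. In particular, $F_{xy}$ then cuts $x$ from each point of $F_{yx}$.

**(Q5)** (Strong perfect graph theorem [CRST]) If neither a finite graph nor its complement has an induced odd cycle of length at least $5$, then its chromatic number equals its clique number.

We record two consequences.

**(C)** If $x\not\sim y$, every connected set that contains $x$ and meets $N(y)$ meets $F_{xy}$.

To see this, take its union with $N(y)$, which is disjoint from $F_{xy}$.

**(F)** The relation $\rightsquigarrow$ has no cycle, and $a\rightsquigarrow w\rightsquigarrow b$ implies $a\not\sim b$.

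The first claim follows from (Q2) with small disks. For the second, suppose that $a,b$ lie in a translation domain $O$. Lifting a disk from the annulus $O/h$ gives a free disk in $O$ whose interior contains an iterate of $a$ and an iterate of $b$. Together with a small disk around $w\notin O$, it contradicts (Q2).

Finally, let $U(z)$ be the union of the sets $U(D)$ over all free disks $D$ around $z$. It is open and invariant. It contains $N(z)$, since a translation domain containing $D$ misses $L(D)$. As $U(D)$ grows when $D$ shrinks, a compact subset of $U(z)$ lies in $U(D)$ for all small $D$ around $z$.

## 3. Merging translation domains

**Lemma 3.1.** *Let $D$ be a free disk, $O$ a translation domain meeting $D$, and $S\subset O\cap U(D)$ a compact set. Then $S\cup D$ is tame.*

*Proof.* Cover $S$ by finitely many closed disks $E_j\subset O\cap U(D)$, and join each $E_j$ to $D$ by a path in $O$. By (Q3), an initial part $\alpha_j$ of this path lies in $U(D)$ and ends in some $h^{n_j}(D)$. The compact set
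$$C=\bigcup_j h^{-n_j}(E_j\cup\alpha_j)$$
lies in $O\cap U(D)$, and $C\cup D$ is connected.

For large $|n|$ we have $h^n(C)\cap C=h^n(D)\cap D=\emptyset$, because $C$ and $D$ are compact and tame. Also $h^n(D)\cap C=\emptyset$, because $C$ misses $L(D)$. By (Q1), $C\cup D$ lies in a translation domain. Being invariant, this domain contains $S$. ∎

For a nonempty compact tame set $S$, let $W(S)$ be the union of the translation domains containing $S$. It is open and connected.

**Lemma 3.2.** *If $z\in\overline{W(S)}$ and $S\subset U(z)$, then $z\in W(S)$. In particular, $z\in\partial N(q)$ implies $q\notin U(z)$.*

*Proof.* Choose a free disk $D$ around $z$ with $S\subset U(D)$. It meets a translation domain containing $S$. Apply Lemma 3.1. ∎

The special case is contained in [LR1, Affirmation 6.1]. We call $N(p)\cap O$ the *trace* of $p$ on a set $O$.

**Lemma 3.3.** *Let $O$ be a connected invariant open set, and let $E$ be a path-connected set disjoint from $O$. All nonempty traces of points of $E$ on $O$ are equal.*

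*Proof.* Let $p,q\in E$ have nonempty traces, and join them by a path $\alpha\subset E$. Suppose that $y\in (N(p)\cap O)\setminus N(q)$. The connected set $G=F_{yq}\subset\partial N(q)$ meets $O$ by (C). Put
$$G_0=\{z\in G: U(z)\cap\alpha=\emptyset\}.$$
This set is closed in $G$, by the definition of $U(z)$.

We claim that a point $z\in G$ lies in $G_0$ if and only if it has an invariant open neighbourhood missing $\alpha$. If $z\in G_0$, then $U(z)$ is such a neighbourhood. Conversely, let $V$ be one, and suppose that $\alpha$ meets $U(z)$. Then $\alpha$ meets $U(D)$ for some free disk $D\subset V$ around $z$. Since $\alpha$ misses all iterates of $D$, (Q3) gives $\alpha\subset U(D)$. Thus $q\in U(z)$, contrary to Lemma 3.2.

By the claim, $G_0$ is open in $G$ and contains $G\cap O$. So $G_0=G$. For every $z\in G$, the set $N(z)\subset U(z)$ therefore misses $\alpha$, which gives $z\notin\alpha\cup N(p)$. But $\alpha\cup N(p)$ is connected and contains $q$ and $y$. This contradicts (Q4). ∎

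**Proposition 3.4.** *Every compact clique is tame. For a nonempty compact clique $S$:*

(a) *$P(S)=W(S)$, and in particular $P(S)$ is connected;*

(b) *a connected open set that meets $N(s)$ for every $s\in S$ meets $P(S)$.*

*Proof.* We first prove (a) and (b) when $S$ lies in a translation domain $O$.

(a) By Lemma 3.2, $W(S)$ is open and closed in $P(S)$. Let $z\in P(S)\setminus O$ and $s\in S$. Follow a path in $N(s)$ from $z$ towards $s$, up to its first point $w$ in $\overline O$. This path misses $O$, and all its points have nonempty trace on $O$. By Lemma 3.3 these traces equal that of $z$, so the path lies in $P(S)$. Since $w\in P(S)\cap\overline{W(S)}=W(S)$, the whole path lies in $W(S)$.

(b) If the set meets $O$, we are done. Otherwise its points with nonempty trace on $O$ share one trace, and this trace contains every $s\in S$.

Now let $K$ be a compact clique. Since adjacency is open, some compact neighbourhood $K'$ of $K$ is a clique. For $z\in K$ we have $K'\subset U(z)$. Hence $K$ is covered by finitely many free disks $D_i\subset K'$ with $K'\subset U(D_i)$. The disk $D_1$ is tame. If $S=D_1\cup\dots\cup D_{i-1}$ is tame, then (a) gives a translation domain that contains $S$ and meets $D_i$. By Lemma 3.1, $S\cup D_i$ is tame. By induction, $K$ is tame. ∎

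## 4. Directions of Reeb components

Let $d(x,y)=2$. Write $x\prec y$ if $F_{xy}\times F_{yx}$ consists of singular pairs. By (Q4) and (F), exactly one of $x\prec y$ and $y\prec x$ holds. Put $\varepsilon(x,y)=1$ or $-1$ accordingly. This is Le Roux's horizontal arrow. We study how it depends on the two points.

**Lemma 4.1.** *Suppose that $d(x,y)=d(x,y')=2$, and that there is a chain $y=y_0\sim y_1\sim\dots\sim y_n=y'$ outside $N(x)$. Then $\varepsilon(x,y)=\varepsilon(x,y')$.*

*Proof.* By subdividing the chain, we may assume $d(x,y_i)\ge3$ for $0<i<n$. Choose a translation domain containing each consecutive pair, and let $\Omega$ be their union.

If $\Omega$ meets $N(x)$, then $n=1$, and $\Omega$ meets both $F_{yx}$ and $F_{y'x}$ by (C). Otherwise $\Omega$ misses $\overline{N(x)}$, so $F_{yx}=F_{y'x}$ by definition. In both cases some translation domain $O$ contains points $g\in F_{yx}$ and $g'\in F_{y'x}$.

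By (S), the sets $F_{xy}$ and $F_{xy'}$ lie in $\partial O$. They cut $x$ from $g$ and from $g'$ respectively. Follow a path from $x$ towards $O$, up to its first point $w$ in $\overline O$. Its union with $O$ is connected and meets $\partial O$ at most in $w$. Hence $w\in F_{xy}\cap F_{xy'}$. If the signs differed, we would have $g'\rightsquigarrow w\rightsquigarrow g$ or $g\rightsquigarrow w\rightsquigarrow g'$, contrary to (F). ∎

By antisymmetry, the lemma also applies to the first variable. It gives the following rule:
$$\text{if } a\prec b\prec c,\quad\text{then } a\not\sim c\ \text{ and }\ N(a)\cap N(c)\subset N(b).\tag{1}$$

**Lemma 4.2.** *If $x_n\to x$, $y_n\to y$, $x_n\prec y_n$ and $d(x,y)\le2$, then $x\prec y$.*

*Proof.* Adjacency is open, so $d(x,y)=2$. Choose disjoint free disks $D,D'$ around $x,y$. Fix $n$ with $x_n\in\operatorname{int}D\cap B_2(y)$ and $y_n\in\operatorname{int}D'\cap B_2(x)$.

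If $x_n\not\sim y$, then Lemma 4.1 gives $\varepsilon(x,y)=\varepsilon(x_n,y)=\varepsilon(x_n,y_n)$. The case $y_n\not\sim x$ is symmetric. In the remaining case, (C) shows that $\operatorname{int}D$ meets $F_{xy}$ and $F_{x_ny_n}$, and that $\operatorname{int}D'$ meets $F_{yx}$ and $F_{y_nx_n}$. Opposite signs would contradict (Q2). ∎

**Lemma 4.3.** *The relation $\prec$ has no cycle within an independent set.*

*Proof.* Let $p_1\prec\dots\prec p_m\prec p_1$ be a shortest cycle in an independent set. Then $m\ge3$.

Suppose $m=3$. By (1), the nonempty open set $R=N(p_i)\cap N(p_j)$ is the same for all $i\ne j$. Follow a path in $N(p_i)$ from $p_i$ towards $R$, up to its first point $a_i$ in $\overline R$. For $j\neq i$, the union of this path with $N(p_j)$ is connected and meets $\partial N(p_j)$ only in $a_i$. So $a_i\in F_{p_ip_j}$ for both values of $j$. Thus $a_1\rightsquigarrow a_2\rightsquigarrow a_3\rightsquigarrow a_1$, contrary to (F).

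Suppose $m\ge4$. Then $d(p_1,p_j)\ge3$ for $3\le j\le m-1$, since a relation in either direction would shorten the cycle. For $2\le i\le m-1$, choose $q_i\in N(p_i)\cap N(p_{i+1})$. Each $q_i$ is adjacent to one of those $p_j$, so $q_i\notin N(p_1)$. The chain $p_2,q_2,p_3,\dots,p_m$ avoids $N(p_1)$. By Lemma 4.1, this contradicts $p_m\prec p_1\prec p_2$. ∎

By (1) and Lemma 4.3, on a set of diameter at most $2$ the relation $\prec$ is a strict partial order. Its comparable pairs are exactly the nonadjacent pairs. If the set is compact, finitely many translation domains cover it, so its totally ordered subsets have bounded size.

## 5. A Helly theorem and the proof of Theorem A

We shall use the following reduction twice. Let $E\neq\emptyset$, and let $K$ be compact with $E\cap P(K)=\emptyset$. This says that the compact sets $K\setminus N(e)$, $e\in E$, are all nonempty. The property therefore passes to intersections of nested families of compact sets. By Zorn's lemma, we may replace $K$ by a minimal compact subset with this property. Then $K\neq\emptyset$, and:

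**(M)** For every open set $V$ meeting $K$, there is $m\in E$ with $\emptyset\ne K\setminus N(m)\subset V$.

**Lemma 5.1.** *Let $K$ have diameter at most $2$, and let $V$ be connected and tame. Suppose that $N(m)$ meets $V$ and that $c\in K\setminus N(m)\subset V$. Then $d(c,m)=2$, and there is $u\in V\cap F_{cm}$. Every $a\in K\setminus N(u)$ satisfies*
$$u\in\partial N(a)\qquad\text{and}\qquad\varepsilon(u,a)=\varepsilon(c,m).$$

*Proof.* The distance is $2$ because $V$ is tame, and $u$ exists by (C). Let $a\in K\setminus N(u)$. Then $a\notin V$, so $a\sim m$. The connected set $N(a)$ contains $m$ and meets $N(c)$, so it meets $F_{mc}$. By (S), $u\in\overline{N(a)}$. Lemma 4.1 now gives $\varepsilon(u,a)=\varepsilon(u,m)=\varepsilon(c,m)$. ∎

**Lemma 5.2.** *Let $K$ be compact of diameter at most $2$. Let $E$ be a tame open disk meeting $N(a)$ for every $a\in K$. Suppose that $\varepsilon(e,a)$ has the same value for all nonadjacent pairs $(e,a)\in E\times K$. Then $E$ meets $P(K)$.*

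*Proof.* Replacing $h$ by $h^{-1}$ if needed, assume that $e\prec a$ for these pairs. Suppose that $E\cap P(K)=\emptyset$, and take $K$ minimal. By Proposition 3.4(b), $K$ is not a clique. So there are $s\prec t$ in $K$, with $s$ a minimal element of $(K,\prec)$.

By Lemma 4.2 and compactness, there is a tame open disk $V\ni s$ such that $a\prec v$ never holds for $a\in K$ and $v\in V$. Choose $m\in E$ by (M), and choose $c\in K\setminus N(m)$. Since $t\notin V$, we have $m\sim t$. Hence $m\sim s$, because $m\prec s\prec t$ would contradict (1).

Lemma 5.1 therefore applies and gives $u\in V\cap F_{cm}$. As $m\prec c$, any $a\in K\setminus N(u)$ would satisfy $a\prec u$. The choice of $V$ excludes this, so $u\in P(K)$.

Finally, $E$ contains $m$ and meets $N(c)$, so it meets $F_{mc}$. Since $P(K)$ is an invariant neighbourhood of $u$, (S) shows that the open set $E$ meets $P(K)$. This is a contradiction. ∎

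**Proposition 5.3.** *If $K$ is compact of diameter at most $2$, then $P(K)\ne\emptyset$.*

*Proof.* Suppose not, and take $K$ minimal, using the reduction with $E=\mathbb R^2$.

Suppose first that $K$ is finite. The sets $S^-$ and $S^+$ of minimal and maximal elements of $(K,\prec)$ are cliques. By Proposition 3.4(b), each $N(a)$ with $a\in S^+$ meets $P(S^-)$. By the same proposition, the connected open set $P(S^-)$ then meets $P(S^+)$, say at $z$. Every $b\in K\setminus(S^-\cup S^+)$ satisfies $a\prec b\prec c$ for some $a\in S^-$ and $c\in S^+$. So $z\in P(K)$ by (1), a contradiction.

Suppose now that $K$ has an accumulation point $s$. Let $V\ni s$ be a tame open disk, and apply (M) to $V\setminus\{s\}$. The resulting point $m$ is adjacent to $s$, so Lemma 5.1 applies. It gives a point $u\in\bigcap_{a\in K}\overline{N(a)}$ such that $\varepsilon(u,\cdot)$ is constant on $K\setminus N(u)$. By Lemma 4.2 and compactness, a small open disk around $u$ satisfies the hypotheses of Lemma 5.2. Again $P(K)\neq\emptyset$. ∎

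**Theorem 5.4 (Helly property).** *Let $K_1,\dots,K_n$ be compact sets and let $r_i\ge1$ be integers. Suppose that $d(x,y)\le r_i+r_j$ for all $i,j$ and all $x\in K_i$, $y\in K_j$. Then there is a point $z$ with $K_i\subset B_{r_i}(z)$ for every $i$.*

*Proof.* By discarding empty sets and splitting the others into finitely many compact pieces, we may assume that each $K_i$ is nonempty and tame.

For an open set $A$, let $A^+$ be the union of the translation domains meeting $A$. It contains $\overline A$, and it is connected if $A$ is. For a nonempty compact tame set $S$, put $P_1(S)=P(S)$ and $P_{r+1}(S)=P_r(S)^+$. These sets are connected, open and invariant, and $P_r(S)\subset B_r(s)$ for $s\in S$.

If a connected open set $E$ meets $B_r(s)$ for all $s\in S$, then it meets $P_r(S)$. To see this, apply the operation $+$ to $E$ exactly $r-1$ times and use Proposition 3.4(b). Using this observation twice shows that the sets $A_i=P_{r_i}(K_i)$ meet pairwise.

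It remains to show that finitely many pairwise intersecting sets of this form have a common point. We use induction on $\sum r_i$. If all $r_i=1$, then $\bigcup K_i$ has diameter at most $2$, and Proposition 5.3 applies.

Suppose $r_1\ge2$, and put $A'=P_{r_1-1}(K_1)$. If $A'$ meets all the other $A_j$, replace $A_1$ by $A'$. Otherwise, say $A'\cap A_2=\emptyset$, and let $\Omega$ be the component of $\mathbb R^2\setminus\overline{A'}$ containing $A_2$.

Every $A_j$ with $j\ge2$ meets $\Omega\cap A_1$. This is clear if $A_j\subset\Omega$. If not, then $A_j$ meets $\partial\Omega\subset\overline{A'}\subset A_1$, because it is connected and meets $A_2$. The open set $A_j\cap A_1$ then meets $\Omega$.

By Lemma 3.3, all points of $\Omega\cap A_1$ have the same nonempty trace on $A'$. For $q$ in this trace,
$$\Omega\cap A_1\subset N(q)\subset A_1 .$$
Replace $A_1$ by $N(q)=P_1(\{q\})$ and apply the induction hypothesis. ∎

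**Proof of Theorem A.** By Le Roux's formula, condition 2 says that
$$d(x,y)\le\delta(v,w)+1\qquad(x\in K_v,\ y\in K_w).\tag{2}$$
This clearly follows from condition 1.

Conversely, assume (2), and let $\sigma$ be a nonempty complete subgraph. Put $r_v=1+\min_{u\in\sigma}\delta(u,v)$. Then $\delta(v,w)+1\le r_v+r_w$. Theorem 5.4 gives a point $z_\sigma$ with $K_v\subset B_{r_v}(z_\sigma)$ for all $v$. Adding $z_\sigma$ to every $K_u$ with $u\in\sigma$ preserves (2).

Do this for each $\sigma$ in turn. By (2) with $v=w$, each enlarged $K_v$ is a compact clique. By Proposition 3.4 it lies in a translation domain $O_v$, and $z_\sigma\in\bigcap_{v\in\sigma}O_v$. ∎

**Proof of the Corollary.** Part (a) is the case of one vertex. For (b), finitely many domains have connected union exactly when their intersection graph has a spanning tree, so Theorem A applies.

For (c), denote the three values of $\rho$ by $\rho_{ij}$ and their sum by $\Sigma$. In a tree with $n$ edges, the mutual distances of three vertices sum to at most $2n$. So $n\ge\lceil\Sigma/2\rceil$ is necessary. For $n=\lceil\Sigma/2\rceil$, the triangle inequality for $d$ gives $\rho_{ij}\le n$, and we have $\sum(n-\rho_{ij})\ge n$. Choose integers $l_1,l_2,l_3$ with sum $n$ and $0\le l_k\le n-\rho_{ij}$ for $\{i,j,k\}=\{1,2,3\}$. The tripod with legs of these lengths has $n+1$ vertices and satisfies the condition in (b). ∎

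## 6. Proof of Theorem B

Let $K\ne\emptyset$ be compact, and let $k$ be the largest size of an independent subset. By Le Roux's formula, this is the maximum in Theorem B. A translation domain contains at most one point of an independent set. So $k$ is finite, and at least $k$ domains are needed.

Let $\mathcal I$ be the family of independent $k$-element subsets of $K$, and let $M=\bigcup\mathcal I$. The pairwise nonadjacent $k$-tuples form a closed subset of $K^k$, so $M$ is compact. A *colouring* of a set is a map $\chi$ to $\{1,\dots,k\}$ whose fibres are cliques. We shall construct a continuous colouring of $M$.

**Step 1. Every finite subset of $K$ has a colouring.**

Apply (Q5) to the nonadjacency graph. We must exclude two configurations of distinct points $v_i$, $i\in\mathbb Z/n$, with $n\ge5$ odd.

Suppose that the adjacent pairs are exactly the consecutive ones. Lemma 4.1, applied to the chain $v_{i+2},v_{i+3},\dots,v_{i-2}$, gives $\varepsilon(v_i,v_{i+2})=-\varepsilon(v_{i-2},v_i)$.

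Suppose that the nonadjacent pairs are exactly the consecutive ones. Then $v_{i+3}$ is adjacent to $v_i$ and $v_{i+1}$, so $d(v_i,v_{i+1})=2$. Since $v_{i-1}\sim v_{i+1}$, Lemma 4.1 gives $\varepsilon(v_i,v_{i+1})=-\varepsilon(v_{i-1},v_i)$.

In either case signs alternate around an odd cycle, which is impossible.

**Step 2. The set $M$ has a colouring without twists.**

A *twist* of $\chi$ consists of points $x,y$ in one member of $\mathcal I$ and points $x',y'$ in one member of $\mathcal I$ such that $d(x,y)=d(x',y')=2$ and
$$\chi(x)=\chi(x'),\quad \chi(y)=\chi(y'),\quad x\sim y',\quad x'\sim y,\quad \varepsilon(x,y)\ne\varepsilon(x',y').$$
By compactness of $\{1,\dots,k\}^M$, it suffices to treat a finite subfamily $\mathcal J\subset\mathcal I$ in place of $\mathcal I$.

For $I\in\mathcal J$, Lemma 4.3 provides a function $t_I:I\to\mathbb Z$ with $t_I(a)<t_I(b)$ whenever $a\prec b$. Among the colourings of $\bigcup\mathcal J$, choose one that maximizes
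$$\sum_{I\in\mathcal J}\sum_{a\in I}t_I(a)\chi(a).\tag{3}$$
Suppose it has a twist, with colour classes $Q\ni x,x'$ and $Q'\ni y,y'$. We use a Kempe exchange.

First, $d(u,v)\le2$ for all $u\in Q$ and $v\in Q'$. Otherwise $v$ is adjacent to no point of $Q$, while $x\sim y'\sim v$ and $x'\sim y\sim v$. Lemma 4.1 would then give
$$\varepsilon(x,y)=\varepsilon(x,v)=\varepsilon(x',v)=\varepsilon(x',y').$$

Consider the bipartite graph of nonadjacent pairs between $Q$ and $Q'$, with its edges oriented by $\prec$. By Lemma 4.1, all edges of a connected component point from the same class to the other. The twist shows that both directions occur. Choose a component whose edges point from the larger colour to the smaller, and exchange the two colours on it.

The result is again a colouring. Each $I\in\mathcal J$ contains exactly one point of $Q$ and one of $Q'$, and these form an edge. Its term in (3) strictly increases if this edge is in the chosen component, and is unchanged otherwise. We can choose the component to contain $xy$ or $x'y'$. Then (3) increases, a contradiction.

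**Step 3. A colouring of $M$ without twists is continuous.**

Suppose that $z_n\to z$ in $M$ and $\chi(z_n)\ne\chi(z)$. Extend each $z_n$ to a member $\{x_1^n,\dots,x_k^n\}$ of $\mathcal I$. Pass to a subsequence along which $x_i^n\to p_i$ and $\chi(x_i^n)$ is constant for each $i$. Then $\{p_1,\dots,p_k\}\in\mathcal I$.

Both $k$-tuples are coloured bijectively, and their colourings differ by a nontrivial permutation. Index one of its nontrivial cycles by $i\in\mathbb Z/m$, $m\ge2$, so that
$$\chi(x_i^n)=\chi(p_{i+1}).$$
Thus $x_i^n\sim p_{i+1}$, and therefore $d(p_i,p_{i+1})=2$. For large $n$ we also have $x_i^n\sim p_i$, so $d(x_i^n,x_{i+1}^n)=2$. By Lemma 4.2, for large $n$,
$$\varepsilon(x_i^n,x_{i+1}^n)=\varepsilon(p_i,p_{i+1}).\tag{4}$$

We claim that $d(p_i,p_{i+2})\le2$. Otherwise $O=N(p_i)$ and $E=N(p_{i+2})$ are disjoint. Fix a large $n$, so that $x_i^n\in O$ and $x_{i+1}^n\in E\cap B_2(p_i)$. The trace of $x_{i+1}^n$ on $O$ is nonempty. For $l$ large, the point $x_{i+1}^l\in E$ is close to $p_{i+1}\in N(x_i^n)$, so its trace contains $x_i^n$. Lemma 3.3 gives $x_{i+1}^n\sim x_i^n$, contradicting independence. This proves the claim.

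By Lemma 4.3, there is an $i$ with $\varepsilon(p_i,p_{i+1})\ne\varepsilon(p_{i+1},p_{i+2})$. For large $n$, put
$$(x,y)=(x_i^n,x_{i+1}^n),\qquad(x',y')=(p_{i+1},p_{i+2}).$$
These pairs have the same colours and, by (4), opposite signs. We have $x'\sim y$, and the claim gives $d(x,y')\le2$. If $d(x,y')=2$, Lemma 4.1 would give $\varepsilon(x,y)=\varepsilon(x,y')=\varepsilon(x',y')$. So $x\sim y'$, and we have found a twist. This is a contradiction.

**Conclusion.** By Step 3, $\chi^{-1}(1)$ is a compact clique. By Proposition 3.4 it lies in a translation domain $O$. This domain meets every member of $\mathcal I$, so the independent subsets of the compact set $K\setminus O$ have at most $k-1$ points. Induction on $k$ proves Theorem B. ∎

## 7. Proof of Proposition C

Both examples are perturbed flows, as in [HT] and [LR1, Appendix B]. Use coordinates $(s,t)$. Let $Z$ be a closed set whose complement $\Pi$ is connected and simply connected, hence homeomorphic to the plane. Let $\Phi$ be the time-one map on $\Pi$ of the vector field
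$$\tfrac1{100}\min\big(1,\operatorname{dist}(\cdot,Z)\big)\,\partial_s,$$
where $\operatorname{dist}$ is Euclidean. Let $\varphi$ be a homeomorphism supported in a locally finite family of disjoint rectangles in $\Pi$, each narrow enough to be free for $\Phi$. Then $h=\varphi\circ\Phi$ is a Brouwer homeomorphism of $\Pi$. Closures and frontiers are taken in $\Pi$. We use two observations.

**(E1)** A vertical line missing $Z$ and the rectangles separates its image from its preimage. So the orbits crossing it form a translation domain.

**(E2)** Let $a,b\in\Pi$ be the left and right endpoints of a horizontal segment that meets $Z$ but no rectangle. Suppose that all nearby horizontal segments on one side of it miss $Z$. Then the forward iterates of any arc leaving $a$ into that side accumulate on $b$. In particular, $a\rightsquigarrow b$. Indeed, the travel time to the abscissa of $b$ is continuous along the arc near $a$ and tends to infinity at $a$, so it takes all large integer values.

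**(a)** Let $Z=\{1,2,\dots\}\times[0,\infty)$, $x=(0,-1)$ and $y_n=(n+\frac14,0)$. We define $\varphi$ successively in the strips $n+\frac12<s<n+\frac34$, $n\ge1$.

Suppose that the orbits of $x,y_1,\dots,y_{n-1}$ cross the line $s=n+\frac12$ at height $-1$. The orbit of $y_n$ crosses it at height $0$. Choose $x_n$ within Euclidean distance $1/n$ of $x$, on a different orbit that also crosses this line. Using two rectangles in the $n$-th strip, move the orbit of $y_n$ to height $-1$ and the orbit of $x_n$ to height $0$. In each rectangle, fix the finitely many points of the other orbits just listed. The induction can then continue.

By (E1), the closed discrete set $K=\{x,y_1,y_2,\dots\}$ is a clique. By (E2), $x_n\rightsquigarrow y_{n+1}$. A translation domain containing $x$ contains $x_n$ for large $n$, so it cannot contain $y_{n+1}$. Hence $K$ is not tame.

**(b)** Let
$$Z=\big(\{0\}\times[0,\infty)\big)\cup\big(\{2\}\times[-1,1]\big)\cup\big([2,\infty)\times\{0\}\big).$$
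Use one narrow rectangle $[1,1+\eta]\times[-3,3]$. Let $\varphi$ send its horizontal middle segment to a polygonal arc crossing both lines $t=\pm1$ transversally.

The orbits crossing $s=\frac12$ form a translation domain $O$. Write $O=O^-\sqcup\ell\sqcup O^+$ according to whether the crossing height is negative, zero or positive. The sets $O^\pm$ are open and connected, and $\ell$ lies in the closure of each. Put
$$X=(-\infty,0)\times\{0\},\qquad L^\pm=(2,\infty)\times\{\pm1\}.$$
Then $\partial O=X\cup L^+\cup L^-$. By (E2), $L^\pm\subset\overline\ell$, and $X\times\overline\ell$ consists of singular pairs. Since $O^+\subset\{s>0\}$,
$$\partial O^+=\ell\cup L^+\cup L^-=\overline\ell .$$

Let $x=(-1,0)$ and $y=(\frac12,1)$. By (S), $N(x)$ misses $\partial O^+$, and hence it misses $O^+$. By (E1) for the line $s=-\frac12$, we have $O^-\subset N(x)$. Thus $d(x,y)=2$, and $O^+$ is the component of $\Pi\setminus\overline{N(x)}$ containing $y$. By (Q4), $F_{yx}=\overline\ell$ is an edge of the minimal Reeb component for $(x,y)$. It lies in $\overline O$, so its diameter is at most $3$.

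This edge contains $z^\pm=(3,\pm1)$. Let $T^\pm$ be the set of points whose forward orbit enters $\{s>2,\ \pm t>0\}$. These two open sets are disjoint. A point $p\in\partial T^\pm$ either lies in $X$, or has a forward orbit that eventually runs along $t=\pm1$ towards $(2,\pm1)$. In both cases $p\rightsquigarrow z^\pm$. So the connected set $N(z^\pm)$ misses $\partial T^\pm$ and lies in $T^\pm$. Therefore $N(z^+)\cap N(z^-)=\emptyset$, and $d(z^+,z^-)=3$. ∎

## References

[An] S. A. Andrea, *On homoeomorphisms of the plane which have no fixed points*, Abh. Math. Sem. Univ. Hamburg 30 (1967), 61–74.

[Ba] J. Bavard, *Conjugacy invariants for Brouwer mapping classes*, Ergodic Theory Dynam. Systems 37 (2017).

[Br] L. E. J. Brouwer, *Beweis des ebenen Translationssatzes*, Math. Ann. 72 (1912), 37–54.

[CRST] M. Chudnovsky, N. Robertson, P. Seymour and R. Thomas, *The strong perfect graph theorem*, Ann. of Math. 164 (2006), 51–229.

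[Fr] J. Franks, *Generalizations of the Poincaré–Birkhoff theorem*, Ann. of Math. 128 (1988), 139–151.

[Ha] M. Handel, *A fixed-point theorem for planar homeomorphisms*, Topology 38 (1999).

[HT] T. Homma and H. Terasaka, *On the structure of the plane translation of Brouwer*, Osaka Math. J. 5 (1953), 233–266.

[LC] P. Le Calvez, *Une version feuilletée du théorème de translation de Brouwer*, Comment. Math. Helv. 79 (2004), 229–259.

[LR1] F. Le Roux, *Structure des homéomorphismes de Brouwer*, Geom. Topol. 9 (2005), 1689–1774.

[LR2] F. Le Roux, *An index for Brouwer homeomorphisms and homotopy Brouwer theory*, Ergodic Theory Dynam. Systems 37 (2017).

[Le] Z. Leśniak, *On boundaries of parallelizable regions of flows of free mappings*, Abstr. Appl. Anal. (2007), Article 31693.

[Sc] N. Schuback, *A foliated viewpoint on homotopy Brouwer theory*, arXiv:2512.07510.
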